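# Near-Optimal Procurement from Correlated Sellers Takes Quasi-Polynomially Many Queries

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study truthful procurement from sellers with correlated costs, when the buyer wants to minimize her expected payment and has oracle access to the joint distribution. Minooei and Swamy asked whether near-optimal mechanisms can run in time polynomial in the support sizes of the marginal distributions. We show that they cannot, and we determine what is achievable instead.

Let $N$ be the product of the number of sellers, the number of possible costs per seller, and the number of items. For $\log^8N\le\alpha\le N^{1/200}$, an $\alpha$-approximation to the optimal payment requires $N^{\Theta(\log N/\log\alpha)}$ queries, and this many suffice. Hence polynomial time achieves the ratio $N^\epsilon$ for every fixed $\epsilon>0$, but no ratio $N^{o(1)}$. The lower bound holds for a single item, even under support-based truthfulness in expectation. The upper bound is attained by a universally truthful mechanism, for every set cover auction.

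Finally, we show that for a single item quasi-polynomially many queries give a $(1+\epsilon)$-approximation.

# 1 Introduction

A buyer must obtain an item from one of $n$ sellers, each of whom has a private cost. Which truthful mechanism minimizes her expected payment? For independent costs the answer follows from the theory of Myerson [15]. For correlated costs no such description is known, so one looks for algorithms. A joint distribution usually has exponentially large support, and the algorithm should not have to read all of it.

For *selling* an item this can be done. Ronen's lookahead auction [17] earns half of the optimal revenue. It runs in polynomial time in the *oracle model* [17, 19], where the distribution is accessed through queries. Dobzinski, Fu and Kleinberg [6] write the optimal randomized auction as a linear program, and improve the ratio by solving this program for the $k$ highest bidders. Chen, Hu, Lu and Wang [5] sharpen the analysis to $\frac{e}{e+1}-\epsilon$. Lookahead also works for a buyer who is free to buy nothing [18].

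Minooei and Swamy [12] study the buyer who has to buy. They obtain near-optimal mechanisms in time polynomial in the support of the *joint* distribution, under a relaxed notion of truthfulness that they call support-based. They also show that lookahead breaks down: discarding a single seller can make the payment arbitrarily larger than the optimum. We address two questions about this setting.

**Question I: Is There a Substitute for Lookahead?**

Minooei and Swamy ask whether mechanisms such as theirs can run in time polynomial in the support sizes of the *marginal* distributions, as is possible for selling. To our knowledge, neither an approximation guarantee nor a query lower bound was known in this regime, even for one item.

**Question II: What Do More Queries Achieve?**

For dominant strategies, the mechanisms of [12] take time exponential in the number of sellers. Is this necessary for a nearly optimal payment? In general, how does the best ratio depend on the number of queries?

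**Our Results**

Let $N$ bound the product of the number of sellers, the number of possible costs per seller, and the number of items. Our main result answers the first question in the negative and gives the tradeoff.

**Theorem 1.1** *Let $N$ be sufficiently large and let $\log^8N\le\alpha\le N^{1/200}$. The number of queries that is necessary and sufficient for an $\alpha$-approximation to the optimal payment is $N^{\Theta(\log N/\log\alpha)}$.*

Section 3 expresses the optimal payment through a fractional set cover problem whose elements are the cost profiles. This problem is exponentially large, but each set and each element has few neighbors. A mechanism only needs the part of a solution that lies next to the reported profile.

Section 4 proves the lower bound. In particular, *no mechanism with polynomially many queries achieves a ratio of $N^{o(1)}$, even for a single item*. The mechanism may be randomized and only support-based truthful, while the benchmark is deterministic and truthful in dominant strategies. The proof uses a random operator that hides a function on a grid behind a sparse family of axis-parallel lines. Queries to the output of the operator can be answered with polynomially fewer queries to its input, and these savings multiply when the operator is iterated.

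Section 5 proves the upper bound. It follows that *for every fixed $\epsilon>0$ there is a polynomial time universally truthful $N^\epsilon$-approximation*. Section 6 treats small ratios: *for a single item, $N^{O(\epsilon^{-4}\log^3(N/\epsilon))}$ queries give a truthful-in-expectation $(1+\epsilon)$-approximation*.

**Open Questions**

Our exponents do not match when $\alpha<\log^8N$. For a single item and a constant ratio, the exponent is between $\Omega(\log N/\log\log N)$ and $O(\log^3N)$. As in [12], we allow the buyer to buy from more sellers than she needs. What happens if every mechanism, including the benchmark, must have exactly one winner? Our hard instances have costs on exponentially different scales, and it would be interesting to know whether this is necessary.

**Relation to work on local algorithms**

Our mechanisms build on local algorithms for covering. Section 5 uses the parallel greedy scheme of [4], together with the sparsification technique that Ghaffari and Uitto [7] introduced and that Grunau, Mitrović, Rubinfeld and Vakilian [8] applied to set cover; see also the improvement in [13]. The algorithms of [8, 13] find logarithmic approximations for unweighted instances with superpolynomially many queries. We need arbitrary weights and the full tradeoff. Section 6 uses a variant of known algorithms for positive linear programs [1, 10, 11], simulated locally as in [16]. We prove all the statements that we need about these algorithms.

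Hiding a small cover in a layered instance goes back to Kuhn, Moscibroda and Wattenhofer [10]. Related query lower bounds are known for near-optimal matchings [3], and for non-adaptive algorithms for matching and vertex cover [2]. Our setting needs a different argument. The instance has to live on a grid, which is full of short cycles, and the mechanism may adaptively query any profile and any marginal probability.

# 2 Preliminaries

**The Procurement Setting**

There are $n$ sellers and a set $G$ of items. Seller $i$ offers a known bundle $G_i\subseteq G$, and every item is offered by at least two sellers. In the *single-item* setting $|G|=1$ and all sellers offer the item. The private cost $c_i$ of seller $i$ lies in a known set $T_i\subset\mathbb R_{\ge0}$ of size at most $m$. The profile $c$ is drawn from a distribution $\mathcal D$ on $T=\prod_iT_i$. We assume that $nm|G|\le N$.

Given reported costs, a mechanism chooses payments and a set of winners whose bundles cover $G$. Let $x_i(c)$ be the probability that seller $i$ wins and let $P_i(c)$ be his expected payment. The mechanism is *truthful in expectation* if for all $i$, $c$ and $c_i'$,
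$$P_i(c)-c_ix_i(c)\ \ge\ P_i(c_i',c_{-i})-c_ix_i(c_i',c_{-i})\qquad\text{and}\qquad P_i(c)\ge c_ix_i(c).\tag{1}$$
Thus our definition includes individual rationality. The mechanism is *support-based truthful* if (1) is required only when $c_{-i}$ has positive probability. It is *universally truthful* if it is a distribution over deterministic mechanisms that satisfy (1). Adding two instances of (1) shows that $x_i(\cdot,c_{-i})$ is non-increasing for every $c_{-i}$ at which (1) is required.

Let $\mathrm{OPT}$ be the infimum of the expected total payment over truthful-in-expectation mechanisms. An *$\alpha$-approximation* pays at most $\alpha\cdot\mathrm{OPT}$ in expectation, for every $\mathcal D$.

**The Oracle Model**

A query names some of the sellers and a cost for each of them. The oracle returns the probability that these sellers have these costs. A conditional probability takes two queries, and a conditional sample can be drawn with $O(nm)$ queries. Our lower bound allows all such queries, while our mechanisms only ask about complete profiles.

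We count the worst-case number of queries in one execution, including any preprocessing. When measuring time, arithmetic operations and draws of uniform random numbers have unit cost.

Logarithms are to base 2. We use one tail bound: a binomial variable with mean at most $\nu$ is at least $6\nu$ with probability at most $2^{-6\nu}$ [14, Theorem 4.4].

# 3 Mechanisms and Covers

In this section we pass from mechanisms to weighted set cover and back. This is the linear programming formulation of [6, 12], written in terms of Myerson's threshold payments.

The *elements* are the pairs $(c,g)\in T\times G$. For every seller $i$, every $c_{-i}$ and every $\tau\in T_i$ there is a *set* $S=(i,c_{-i},\tau)$. It contains the elements $((c_i,c_{-i}),g)$ with $c_i\le\tau$ and $g\in G_i$, and its weight is
$$w(S)=\tau\sum_{c_i\le\tau}\Pr_{\mathcal D}[(c_i,c_{-i})].$$
Each set has at most $N$ elements, each element lies in at most $N$ sets, and a weight can be computed with $m$ queries.

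Let $\mathrm{LP}$ be the minimum weight of a fractional cover. By weak duality, if $y\ge0$ satisfies $\sum_{e\in S}y(e)\le\lambda w(S)$ for every set $S$, then $\sum_ey(e)\le\lambda\cdot\mathrm{LP}$.

**Lemma 3.1** $\mathrm{LP}\le\mathrm{OPT}$.

**Proof:** Fix a truthful-in-expectation mechanism, a seller $i$, and $c_{-i}$. Write $T_i=\{\tau_1<\dots<\tau_h\}$. Let $x^a$ and $P^a$ be the winning probability and expected payment of seller $i$ when he reports $\tau_a$, and put $x^{h+1}=P^{h+1}=0$. Give the set $(i,c_{-i},\tau_a)$ the value $z^a=x^a-x^{a+1}\ge0$.

The element $(c,g)$ is covered to the extent $\sum_{i:g\in G_i}x_i(c)\ge1$. By (1) we have $P^a\ge P^{a+1}+\tau_az^a$, so $P^a\ge\sum_{b\ge a}\tau_bz^b$. Multiply by the probability of $(\tau_a,c_{-i})$ and sum over $a$, $c_{-i}$ and $i$. This shows that the expected payment is at least the weight of the fractional cover. □

**Lemma 3.2** *Every cover $\mathcal C$ defines a deterministic truthful mechanism with expected payment at most $w(\mathcal C)$. Running it requires at most $nm$ tests of membership in $\mathcal C$.*

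**Proof:** Offer seller $i$ the largest price $\tau$ for which $(i,c_{-i},\tau)\in\mathcal C$, and make no offer if there is none. He wins and is paid $\tau$ if $c_i\le\tau$. His offer does not depend on his report, so the mechanism is truthful. The winners cover $G$ because every element is covered. The offer contributes exactly $w(i,c_{-i},\tau)$ to the expected payment. □

All our mechanisms make such offers, so no winner is ever paid less than his cost. They also extend to arbitrary nonnegative reports. If every other seller $j$ reports at most $\max T_j$, compute the offer to $i$ from the reports rounded up to $T$. Otherwise offer him the largest of the other reports and the numbers in $\bigcup_jT_j$. When some report is out of range, all sellers but at most one accept, so the outcome is feasible.

# 4 The Lower Bound

In this section we show that few queries force a large payment.

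**Theorem 4.1** *Let $n$ be sufficiently large and let $k$ be an integer with $16\le k\le\log n$. There are cost sets of size at most $2\lceil\sqrt n\rceil$, for a single item and $n+1$ sellers, with the following property. Every support-based truthful mechanism that makes at most $n^{k/8}$ queries pays, on some distribution, more than*
$$\frac{n^{1/(4k)}}{100\,k\log n}$$
*times the expected payment of some deterministic truthful mechanism.*

**Corollary 4.2** *For sufficiently large $N$ and $1\le\alpha\le N^{1/200}$, an $\alpha$-approximation requires $N^{\Omega(\log N/\log(\alpha\log N))}$ queries.*

**Proof:** Take the largest $n$ with $2(n+1)\lceil\sqrt n\rceil\le N$, so that $n=\Theta(N^{2/3})$. Let
$$k=\left\lfloor\frac{\log n}{4\log(100\alpha\log^2n)}\right\rfloor.$$
Then $16\le k\le\log n$, and the ratio in Theorem 4.1 is at least $\alpha$. □

For the rest of the section let $m=\lceil\sqrt n\rceil$, $V=[m]^n$ and $\delta=m^{-1/(2k)}$. A *line in direction $i$* is a set of $m$ points of $V$ that agree outside coordinate $i$. There are $nm^{n-1}$ lines, and two distinct points share at most one line.

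## 4.1 Hiding a Function Behind Lines

We define a random operator $\Phi$ on functions $\beta:V\to\{0,1\}$. Give each line $\ell$ a uniform *rank* in $[0,1]$ and a coin $\kappa(\ell)$. Give each point $v$ a coin $\xi(v)$. Each coin equals 1 with probability $\delta$, and all choices are independent. The *leader* of $v$ is the line of highest rank through $v$. Define
$$\Phi\beta(v)=\begin{cases}\kappa(\text{leader of }v)&\text{if }\beta(v)=0,\\ \xi(v)&\text{if }\beta(v)=1.\end{cases}$$

Points with distinct leaders receive independent coins, whatever $\beta$ is. To learn about $\beta$, an algorithm must therefore find points with a common leader. The following lemma shows that this is expensive.

**Lemma 4.3** *Let $\mathcal A$ be a randomized algorithm that queries a function on $V$ at no more than $Q$ points, and let $\eta=\frac{4m\log Q}{n}$. There is a randomized algorithm $\mathcal A'$, also making at most $Q$ queries, such that for every fixed $\beta$:*

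1. *The output of $\mathcal A'$ on $\beta$ has the same distribution as the output of $\mathcal A$ on $\Phi\beta$.*
2. *The expected number of queries of $\mathcal A'$ on $\beta$ is at most $\eta$ times that of $\mathcal A$ on $\Phi\beta$.*

We need the following form of Han's inequality [9].

**Claim 4.4** *For every nonempty $X\subseteq V$, $\ \sum_{\ell:|X\cap\ell|\ge2}|X\cap\ell|\le|X|\log|X|$.*

**Proof:** Let $W$ be a uniform point of $X$, and let $H$ denote entropy. The left side is at most
$$\sum_{\ell:X\cap\ell\ne\emptyset}|X\cap\ell|\log|X\cap\ell|=|X|\sum_iH(W_i\mid W_{-i})\le|X|\sum_iH(W_i\mid W_1,\dots,W_{i-1}).$$
The last sum of entropies equals $\log|X|$. □

**Proof:** (of Lemma 4.3) Assume that $\mathcal A$ never repeats a query. The algorithm $\mathcal A'$ draws the ranks and independent coins $b_1,b_2,\dots$ of bias $\delta$. It then runs $\mathcal A$ and answers the $t$-th query $v_t$ as follows.

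- If no earlier query has the same leader as $v_t$, the answer is $b_t$.
- Otherwise, $\mathcal A'$ reads $\beta$ at all queried points that have this leader, including $v_t$. If $\beta(v_t)=0$ and one of the earlier such points also has value 0, it repeats the answer given at that point. If not, the answer is $b_t$.

Given the ranks, these answers are distributed as the values of $\Phi\beta$. This proves the first part. Since $\mathcal A'$ only reads points that $\mathcal A$ queried, it makes at most $Q$ queries.

For the second part, fix $\beta$, the random choices of $\mathcal A$, and the coins $b_t$. Only the ranks remain random. The next query now depends on the ranks only through the partition of the previous queries into classes with a common leader.

Let $X$ be the final set of queried points. Call a line *crowded* if it leads at least two points of $X$. The algorithm $\mathcal A'$ reads at most $m$ points per crowded line. The *founder* of a crowded line is the earliest queried point that it leads. Distinct crowded lines have distinct founders.

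Call $v\in X$ *light* if at least $n/2$ of its lines contain no other point of $X$. By Claim 4.4, at most $\frac2n|X|\log Q$ points of $X$ are not light. It remains to count the crowded lines with a light founder. For $s<t$ define two events.

- $F_{s,t}$: at least $t$ queries are made, $v_s$ and $v_t$ share a line, and this line contains no $v_u$ with $s<u<t$.
- $E_{s,t}$: the event $F_{s,t}$ holds, $v_s$ is light, and the shared line leads $v_s$ and no other $v_u$ with $u<t$.

If a crowded line has a light founder $v_s$, then $E_{s,t}$ holds for the first $t>s$ such that $v_t$ lies on that line. We show that
$$\Pr[E_{s,t}]\le\tfrac2n\Pr[F_{s,t}].\tag{2}$$

Consider a point $v$ and distinct lines $\ell,\ell'$ through it. Let $E(v,\ell,\ell')$ be the part of $E_{s,t}$ in which $v_s=v$, the shared line is $\ell$, and $\ell'$ contains no other point of $X$. Let $F(v,\ell,\ell')$ be the part of $F_{s,t}$ in which $v_s=v$, the shared line is $\ell$, and the leader of $v$ is $\ell'$.

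Take an outcome in $E(v,\ell,\ell')$ and exchange the ranks of $\ell$ and $\ell'$. The rank of $\ell$ goes down, and $\ell'$ becomes the leader of $v$. Every other $v_u$ with $u<t$ keeps its leader, because it is not on $\ell'$ and was not led by $\ell$. Among $v_1,\dots,v_{t-1}$, the point $v$ is alone in its class both before and after the exchange. By induction the first $t$ queries are unchanged, so the new outcome is in $F(v,\ell,\ell')$.

The exchange preserves the probability measure, so $\Pr[E(v,\ell,\ell')]\le\Pr[F(v,\ell,\ell')]$. The events $F(v,\ell,\ell')$ are disjoint, and every outcome in $E_{s,t}$ lies in at least $n/2$ of the events $E(v,\ell,\ell')$. Summing over $(v,\ell,\ell')$ gives (2).

The number of pairs $(s,t)$ for which $F_{s,t}$ holds is $\sum_\ell\max(|X\cap\ell|-1,0)$. By Claim 4.4 this is at most $|X|\log Q$. Altogether, the expected number of crowded lines is at most $\frac{4\log Q}{n}\mathbb E|X|$, and the second part follows. □

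## 4.2 Two Random Sets

Let $\Phi_1,\dots,\Phi_k$ be independent copies of $\Phi$. Starting from a function $\beta_0$, put $\beta_j=\Phi_j\beta_{j-1}$ and $U=\{v:\beta_k(v)=1\}$. We write $U_0$ for this set when $\beta_0\equiv0$, and $U_1$ when $\beta_0\equiv1$. The two sets are hard to tell apart, yet only the first has a small cover by lines.

**Lemma 4.5** *If an algorithm makes at most $Q$ membership queries, then its acceptance probabilities on $U_0$ and on $U_1$ differ by at most $\eta^kQ$, where $\eta=\frac{4m\log Q}{n}$.*

**Proof:** Apply Lemma 4.3 to $\Phi_k,\dots,\Phi_1$ in turn, conditioning on $\beta_{j-1}$ when treating $\Phi_j$. We obtain a single algorithm that queries $\beta_0$, has the same acceptance probability for every $\beta_0$, and makes at most $\eta^kQ$ queries in expectation. With probability at least $1-\eta^kQ$ it makes no query, and then its output does not depend on $\beta_0$. □

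Let $\mathrm{cov}(U)$ be the least number of lines that cover $U$.

**Lemma 4.6** $\mathbb E[\mathrm{cov}(U_0)]\le2k\delta(1+\ln m)\,m^{n-1}$.

**Proof:** If $v\in U_0$, then $\beta_{j-1}(v)=0$ and $\beta_j(v)=1$ for some $j$. The leader of $v$ in $\Phi_j$ then has coin 1. So $U_0$ is covered by the lines that, in some $\Phi_j$, lead a point and have coin 1.

A line of rank $u$ leads a given one of its points with probability $u^{n-1}$. Hence a line leads some point with probability at most
$$\int_0^1\min(1,mu^{n-1})\,du\le\frac{1+\ln m}{n-1},$$
as is seen by splitting the integral at $m^{-1/(n-1)}$. Multiply by $\delta$, by $k$, and by the number of lines. □

A *packing* of $U$ is a function $\varphi:U\to[0,1]$ whose sum on every line is at most 1. Let $\mathrm{pack}(U)$ be the largest total of a packing.

**Lemma 4.7** $\mathbb E[\mathrm{pack}(U_1)]\ge m^{n-1}/14$.

**Proof:** Let $U^*$ consist of the points whose own coin $\xi$ equals 1 in all $k$ operators. When $\beta_0\equiv1$, induction gives $\beta_j=1$ on $U^*$ for every $j$, so $U^*\subseteq U_1$. Points belong to $U^*$ independently, with probability $\delta^k=m^{-1/2}$.

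Put $\varphi(v)=1/(7\sqrt m)$ if $v\in U^*$ and every line through $v$ contains at most $7\sqrt m$ points of $U^*$. Put $\varphi(v)=0$ otherwise. This is a packing. Given that $v\in U^*$, the condition on its lines fails with probability at most $n2^{-6\sqrt m}\le\frac12$. The expected total is therefore at least $m^n\cdot m^{-1/2}/(14\sqrt m)$. □

## 4.3 The Distribution of Costs

We now encode a set $U\subseteq V$ as a distribution $\mathcal D_U$ for sellers $0,1,\dots,n$. Let
$$Z=nm^{n-1}+2^{n-1}m^n\qquad\text{and}\qquad\gamma=\frac1{nZ}.$$
Seller 0 has the *low* cost 0 and the *high* cost 1. For each label $a\in[m]$, a seller $i\ge1$ has the *low* cost $\gamma a/m$ and the *high* cost $1+a/m$.

A profile is described by the cost of seller 0, the vector $v\in V$ of labels, and the set $I\subseteq[n]$ of the other sellers that are low. Its *mass* is defined as follows.

- If seller 0 is high, the mass is $1/m$ when $|I|=1$, and 0 otherwise.
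- If seller 0 is low, the mass is 1 when $\mathbf 1_U(v)+|I|$ is odd, and 0 otherwise.

The total mass is $Z$ for every $U$, and probabilities are masses divided by $Z$. The purpose of the parity is to make marginal queries useless.

**Claim 4.8** *Every oracle query to $\mathcal D_U$ can be answered with at most one membership query to $U$.*

**Proof:** A query that names all of the sellers $1,\dots,n$ determines $v$, and its answer depends on $U$ only through $\mathbf 1_U(v)$. Suppose instead that it omits a seller $i\ge1$. Among the profiles that it counts, pair those that differ only in whether $i$ is low or high. Each pair in which seller 0 is low has total mass 1. The masses with seller 0 high do not involve $U$. So the answer does not depend on $U$. □

**Claim 4.9** *Some deterministic truthful mechanism pays at most $(2\,\mathrm{cov}(U)+1)/Z$ on $\mathcal D_U$.*

**Proof:** By Lemma 3.2 it suffices to give a cover of this weight. Take all the sets $(0,c_{-0},0)$, and all the sets $(i,c_{-i},\gamma)$ with $i\ge1$. They cover every profile that has a low seller, and their total weight is at most $n\gamma=1/Z$.

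The remaining profiles are all-high, and we identify them with the points of $V$. If $v\notin U$, the set $(0,c_{-0},1)$ that contains $v$ has weight 0. A line in direction $i$ is covered by a set $(i,c_{-i},2)$ of weight $2/Z$. We take one such set for each line of a smallest cover of $U$. □

Now fix a support-based truthful mechanism, and run it with the oracle of $\mathcal D_U$. For a line $\ell$ in direction $i$, let $f_U(\ell)$ be the probability that seller $i$ wins at the all-high profile on $\ell$ where his cost is $1+1/m$. For a point $v$, let $f_U(v)$ be the probability that seller 0 wins at the all-high profile $v$. Define
$$\Psi(U)=\sum_\ell f_U(\ell)+\sum_{v\in U}f_U(v).$$

**Claim 4.10** *The expected payment of the mechanism on $\mathcal D_U$ is at least $\Psi(U)/Z$. Moreover, $\Psi(U)\ge\mathrm{pack}(U)$.*

**Proof:** Let $\ell$ be a line in direction $i$, and let $c_{-i}$ be the corresponding high costs of the other sellers. Then $c_{-i}$ has positive probability, so (1) applies. Write $h=1+1/m$. For each low cost $c_i$,
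$$P_i(c_i,c_{-i})\ \ge\ P_i(h,c_{-i})-c_if_U(\ell)\ \ge\ (h-c_i)f_U(\ell)\ \ge\ f_U(\ell).$$
These $m$ profiles have total mass 1.

Similarly, if $v\in U$, the profile with labels $v$ in which only seller 0 is low has mass 1. There (1) gives seller 0 an expected payment of at least $f_U(v)$. Different terms of $\Psi$ use different profiles, and all expected payments on the support are nonnegative. This proves the first statement.

At the all-high profile $v\in U$ some seller wins. By monotonicity, seller $i\ge1$ wins there with probability at most $f_U(\ell)$, where $\ell$ is the line through $v$ in direction $i$. Hence
$$f_U(v)+\sum_{\ell\ni v}f_U(\ell)\ge1.$$
Multiplying by $\varphi(v)$ for a packing $\varphi$ and summing over $U$ proves the second statement. □

**Proof:** (of Theorem 4.1) Suppose that the mechanism makes at most $n^{k/8}$ queries. Suppose also that on every $\mathcal D_U$ it pays at most $\alpha$ times as much as the mechanism of Claim 4.9.

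By Claim 4.8, each of the quantities $f_U(\ell)$ and $\mathbf 1_U(v)f_U(v)$ is the acceptance probability of an algorithm that makes at most $Q=n^{k/8}+1$ membership queries. For large $n$ we have $\eta\le8\log^2n/\sqrt n\le n^{-1/4}$, and therefore
$$\eta^kQ\le2n^{-k/8}\le2n^{-2}.$$
There are at most $2nm^{n-1}$ such quantities. Lemma 4.5, Claim 4.10 and Lemma 4.7 give
$$\mathbb E[\Psi(U_0)]\ \ge\ \mathbb E[\Psi(U_1)]-\frac{4m^{n-1}}{n}\ \ge\ \frac{m^{n-1}}{15}.$$
On the other hand, Claims 4.9 and 4.10 and Lemma 4.6 give
$$\mathbb E[\Psi(U_0)]\ \le\ \alpha\big(2\,\mathbb E[\mathrm{cov}(U_0)]+1\big)\ \le\ 5\alpha k\delta(1+\ln m)\,m^{n-1}.$$
Since $\delta\le n^{-1/(4k)}$ and $1+\ln m\le\log n$, we conclude that $\alpha\ge n^{1/(4k)}/(75k\log n)$. □

# 5 A Matching Universally Truthful Mechanism

In this section we construct a random cover whose members can be recognized with few queries. The result holds for any number of items.

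**Theorem 5.1** *Let $N$ be sufficiently large and let $a$ be an integer with $\log N\le a\le N$. There is a universally truthful $3a^6$-approximation whose running time and number of queries are $N^{O(\log N/\log a)}$.*

Taking $a=\lfloor\alpha^{1/7}\rfloor$ gives the upper bound of Theorem 1.1, and Corollary 4.2 gives its lower bound. In particular:

**Corollary 5.2** *For every fixed $\epsilon>0$ and all sufficiently large $N$, a polynomial time universally truthful mechanism achieves the ratio $N^\epsilon$. No support-based truthful mechanism achieves a ratio $N^{o(1)}$ with polynomially many queries.*

## 5.1 The Algorithm

We first describe a process on the entire set system, and later simulate it near the reported profile. Let
$$k=\lfloor\log_aN\rfloor+1,\qquad p_t=\min(1,a^t/N),\qquad r=\lceil2a\ln N\rceil.$$
Then $N<a^k\le N^2$ and $p_k=1$. Also $k\le a$, $k^2\le N$ and $r\le2a^2$. Let $\mu(e)$ be the weight of a cheapest set containing $e$, with ties between sets broken in a fixed order.

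Every element is either *open* or *closed*. We begin by taking all sets of weight 0 and closing their elements. The other elements are open.

There are $k$ phases. In phase $j$ the *price* of $e$ is $y(e)=a^j\mu(e)/N$. The *load* of a set $S$ is the total price of its open elements, and $S$ is *overloaded* if its load exceeds $w(S)$. A phase runs as follows.

1. Let $R$ be the set of open elements, and let $A_1$ be the family of overloaded sets.

2. For each step $t=1,\dots,k$:

   (a) Every set *fires* independently with probability $p_t$. Take the sets of $A_t$ that fire, and close their elements.

   (b) An element $e$ that was open at the start of the step *overflows* if, for some $s<t$, more than $12a^{t-s}\ln N$ sets of $A_s$ contain $e$ and fire in step $t$. For each such $e$, take its cheapest set and close only $e$.

   (c) Every $S\in A_t$ draws $r$ independent samples from $S\cap R$, with probabilities proportional to the prices. It joins $A_{t+1}$ if at least one sample is still open.

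3. Simultaneously take all sets that are still overloaded, and close their elements.

## 5.2 Analysis

We verify in turn that the output is a cover, that it is cheap, and that it can be computed locally.

**Claim 5.3** *The sets taken always form a cover. At the start of each phase, every set $S$ has load at most $a\cdot w(S)$.*

**Proof:** In the first phase each of the at most $N$ elements of $S$ has price at most $a\cdot w(S)/N$. Each phase ends with no overloaded set, and then the prices grow by a factor of $a$. This proves the bound on the loads.

In the last phase $y(e)>\mu(e)$ for every open $e$, so an open element overloads its cheapest set. Hence all elements end up closed. An element is closed only when a set containing it is taken. □

**Claim 5.4** *The expected weight of the cover is at most $3a^6\cdot\mathrm{LP}$.*

**Proof:** Condition on the state at the start of a phase, and let $Y=\sum_{e\in R}y(e)$. By Claim 5.3 and weak duality, $Y\le a\cdot\mathrm{LP}$. Let $L_t(S)$ be the load of $S$ at the start of step $t$, and let $d_t(e)$ be the number of sets of $A_t$ that contain $e$. Note that $\sum_{S\in A_1}w(S)\le\sum_SL_1(S)\le NY$.

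*Sets taken in (a).* Step 1 costs at most $p_1NY\le aY$ in expectation. For $t\ge2$, given the state just before it samples, a set $S\in A_{t-1}$ joins $A_t$ with probability at most $rL_t(S)/L_1(S)\le rL_t(S)/w(S)$. So the expected cost of step $t$ is at most
$$p_tr\,\mathbb E\Big[\sum_{S\in A_{t-1}}L_t(S)\Big]=p_tr\sum_{e\in R}y(e)\,\mathbb E\big[d_{t-1}(e)\cdot\mathbf 1\{e\text{ is open at the start of step }t\}\big].$$
Given that $d_{t-1}(e)=d$, the element stays open with probability at most $(1-p_{t-1})^d$, and $d(1-p_{t-1})^d\le1/p_{t-1}$. As $p_t\le ap_{t-1}$, the step costs at most $arY$.

*Sets taken in (b).* Fix $e\in R$ and $s<t$. The probability that $d_s(e)>2\ln N/p_s$ and that $e$ remains open after step $s$ is at most $N^{-2}$.

Suppose instead that $d_s(e)\le2\ln N/p_s$. The firings of step $t$ are independent of $A_s$. So the number of these sets that fire in step $t$ is binomial with mean at most $2a^{t-s}\ln N$. It exceeds the limit in (b) with probability at most $N^{-2}$.

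Thus $e$ overflows with probability at most $2k^2N^{-2}$, at a cost of $\mu(e)\le Ny(e)$. The expected total is at most $2Y$.

*Sets taken in 3.* Loads only decrease during a phase, so such a set $S$ was overloaded throughout and belongs to $A_1$. It is not in $A_k$, since $p_k=1$. Hence at some step all its samples were closed while it was overloaded.

While $S$ is overloaded, each sample is open with probability greater than $w(S)/L_1(S)\ge1/a$. So this event has probability at most $k(1-1/a)^r\le kN^{-2}$. The expected total is at most $kN^{-2}\cdot NY\le Y$.

Summing over the phases gives at most $k(kar+3)\,a\cdot\mathrm{LP}\le3a^6\cdot\mathrm{LP}$. □

**Claim 5.5** *For every outcome of the random choices, one can decide whether a given set is taken using $N^{O(k)}$ time and queries.*

**Proof:** Fix a phase. A *lookup* of a set returns its weight, its elements in $R$ with their prices, and its random choices. A lookup of an element returns the sets of $A_1$ that contain it, and the steps in which they fire. A lookup needs $N^{O(1)}$ time and queries, together with at most $N^2$ tests of membership in $R$.

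We bound the number $q_t\ge1$ of lookups needed to decide whether an element of $R$ is open at the start of step $t$. Here $t=k+1$ denotes the end of step $k$, and $q_1=1$. Deciding whether a member of $A_s$ joins $A_{s+1}$ takes at most $1+rq_{s+1}\le3a^2q_{s+1}$ lookups.

To decide whether $e$ is open after step $t$, first check that it is open before that step. If so, let $W_s$ be the family of sets of $A_s$ that contain $e$ and fire in step $t$. One lookup gives $W_1$. For $s=1,\dots,t-1$ do the following:

- If $|W_s|>12a^{t-s}\ln N$, then $e$ overflows, and we stop.
- Otherwise obtain $W_{s+1}$ by testing each member of $W_s$.

If we never stop, $e$ remains open exactly when $W_t$ is empty. Since $\ln N\le a$,
$$q_{t+1}\le2q_t+36a^3\sum_{s=1}^{t-1}a^{t-s}q_{s+1}.$$
Let $B=100a^4$. If $q_u\le B^u$ for all $u\le t$, the sum is at most $2aB^t$, and so $q_{t+1}\le B^{t+1}$. Because $a^{k+1}\le N^3$, we get $q_t\le N^{O(1)}$ for all $t\le k+1$.

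With $N^{O(1)}$ such computations we can decide whether a given set is taken in (a), (b) or 3, and whether a given element is open when the phase ends. So each question about a phase reduces to $N^{O(1)}$ work and $N^{O(1)}$ questions about the previous phase. There are $k$ phases. □

**Proof:** (of Theorem 5.1) Apply Lemma 3.2 to the random cover. Each outcome of the random choices yields a deterministic truthful mechanism, by Claim 5.3. Claim 5.4 and Lemma 3.1 give the approximation ratio, and Claim 5.5 bounds the time and the number of queries. An execution draws each random choice when it is first needed and stores it, which does not change the distribution of the outcome. □

# 6 A Near-Optimal Mechanism for a Single Item

In this section we show that quasi-polynomially many queries bring the ratio arbitrarily close to 1.

**Theorem 6.1** *For a single item and every $0<\epsilon<1$, there is a truthful-in-expectation $(1+\epsilon)$-approximation that makes $N^{O(\epsilon^{-4}\log^3(N/\epsilon))}$ queries.*

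We use a locally computable fractional cover. The following lemma is proved in Appendix A.

**Lemma 6.2** *For $0<\epsilon\le1/5$ there is a fractional cover $z$ of weight at most $(1+4\epsilon)\mathrm{LP}$, each coordinate of which can be computed deterministically with $N^{O(\epsilon^{-4}\log^3(N/\epsilon))}$ queries.*

To implement $z$ we coordinate the offers through one uniform random number. A similar device is used for two bidders in [6].

**Proof:** (of Theorem 6.1) Apply Lemma 6.2 with $\epsilon/5$, and let
$$x_i(c)=\min\Big(1,\ \sum_{\tau\ge c_i}z_{(i,c_{-i},\tau)}\Big).$$
Then $\sum_ix_i(c)\ge1$. Draw $u$ uniformly from $[0,1)$, and let $u_i$ be the fractional part of $u-\sum_{j<i}x_j(c)$. Offer seller $i$ the largest $\tau\in T_i$ with $x_i(\tau,c_{-i})>u_i$, if there is one. He wins, and is paid $\tau$, when $c_i\le\tau$. Equivalently, he wins when $u_i<x_i(c)$.

Some $i$ satisfies $\sum_{j<i}x_j(c)\le u<\sum_{j\le i}x_j(c)$, and this seller wins. So the mechanism is feasible.

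For every vector of reports, $u_i$ is uniform. The distribution of the offer to seller $i$ therefore does not depend on his report, and the mechanism is truthful in expectation.

The offer equals $\tau$ with probability at most $z_{(i,c_{-i},\tau)}$. Hence the expected payment is at most the weight of $z$, which is at most $(1+\epsilon)\mathrm{OPT}$ by Lemma 3.1. An execution reads at most $nm$ coordinates of $z$. □

# A Appendix for Section 6

## A.1 Proof of Lemma 6.2

Let $K=\lceil(1+\ln N)/\epsilon^2\rceil$. We maintain values $\hat z_S$ and output $z=\hat z/K$. Initially $\hat z_S=K$ for the sets of weight 0, and $\hat z_S=0$ for all others. If $\mathrm{LP}=0$, the sets of weight 0 already form a cover and no value will change, so assume that $\mathrm{LP}>0$.

Write $\hat z(e)=\sum_{S\ni e}\hat z_S$, and call $e$ *alive* if $\hat z(e)<K$. The price of $e$ is $y(e)=\mu(e)\exp(-\epsilon\hat z(e))$ if it is alive, and 0 otherwise. The load of a set is the total price of its elements.

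Phase $j=1,2,\dots$ has the threshold $\theta=N(1+\epsilon)^{-j}$. The last phase is the first one with $\theta\le\exp(-\epsilon K)$. A phase consists of $\lceil K\log(NK)\rceil+1$ rounds. In each round, every set of positive weight whose load is at least $\theta w(S)$ increases $\hat z_S$ by $\hat z_S/K+1/N$. All increases in a round are simultaneous.

**Claim A.1** *During a phase every set has load at most $(1+\epsilon)\theta w(S)$. The output is a fractional cover.*

**Proof:** Initially every load is at most $Nw(S)$, and loads never increase. Suppose that a set of positive weight ends a phase with load at least $\theta w(S)$. Then it was increased in every round of the phase, so
$$\hat z_S\ge\tfrac1N(1+1/K)^{K\log(NK)}\ge K.$$
None of its elements is then alive, so its load is 0, a contradiction. This gives the bound on the loads in the next phase.

An element that is alive at the end would have price greater than $\mu(e)\exp(-\epsilon K)\ge\theta\mu(e)$. Its cheapest set would contradict what we have just shown. □

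**Claim A.2** *The weight of $z$ is at most $(1+4\epsilon)\mathrm{LP}$.*

**Proof:** Consider one round. Let $Y$ and $Y'$ be the total price before and after it, and let $\Delta$ be the increase in the weight of $\hat z$.

For an alive element, the increase $\Delta_e$ in $\hat z(e)$ is at most $\hat z(e)/K+1\le2$. Its price therefore falls by at least $\epsilon(1-\epsilon)\Delta_e\,y(e)$. Every increased set has load at least $\theta w(S)$, so summing over the elements gives
$$Y-Y'\ge\epsilon(1-\epsilon)\theta\Delta.$$
By Claim A.1 and weak duality, $(1+\epsilon)\theta\ge Y/\mathrm{LP}$. By the stopping rule, $(1+\epsilon)\theta\ge\exp(-\epsilon K)$. Hence
$$\Delta\le\frac{1+\epsilon}{\epsilon(1-\epsilon)}\int_{Y'}^{Y}\frac{du}{\max\{u/\mathrm{LP},\ \exp(-\epsilon K)\}}.$$

The initial total price is at most $N\cdot\mathrm{LP}$, and the integral over $[0,N\cdot\mathrm{LP}]$ equals $(1+\ln N+\epsilon K)\mathrm{LP}$. Summing over the rounds and dividing by $K$, the weight of $z$ is at most
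$$\frac{(1+\epsilon)^2}{1-\epsilon}\,\mathrm{LP}\le(1+4\epsilon)\mathrm{LP}.$$
□

There are $O(K)$ phases, and hence $O(K^2\log(NK))=O(\epsilon^{-4}\log^3(N/\epsilon))$ rounds. The update of a set in one round depends only on the weights and previous values of the at most $N^2$ sets that intersect it. Evaluating these recursively gives the stated number of queries. □
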